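\documentclass[a4paper,abstract=true]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bv}{\mathbf v}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
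\newtheorem*{remark}{Remark}

\title{Closed embedded self-shrinkers with arbitrary stable topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every finite complex $X$ and all large $n$ there is a closed embedded self-shrinker in $\R^{n+1}$ which has an iterated suspension of $X$ as a homotopy retract. In particular every finitely generated abelian group is a direct summand of the homology of a closed embedded self-shrinker. The entropy can be kept below any given number larger than $2$, independently of $X$. The examples are assembled from round spheres and leaves of isoparametric foliations of Clifford type, and are modelled on tubes around intersections of quadrics.
\end{abstract}

\section{Introduction}

A hypersurface $\Sigma\subset\R^{n+1}$ with unit normal $\nu$ and mean curvature $H=\operatorname{div}\nu$ is a \emph{self-shrinker} if $H=\frac12\langle\bx,\nu\rangle$, that is, if $\sqrt{-t}\,\Sigma$ moves by mean curvature. By Huisken's monotonicity formula, self-shrinkers model the singularities of the flow \cite{Hu,Il}. A closed self-shrinker disappears in a single point, together with all of its topology. The Gaussian density at that point is the \emph{entropy} \cite{CM}
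\[
\lambda(\Sigma)=(4\pi)^{-n/2}\int_\Sigma e^{-|\bx|^2/4}.
\]

Which manifolds can disappear in this way? Angenent \cite{An} found embedded examples of type $S^1\times S^{n-1}$, and McGrath \cite{Mc} of type $S^1\times S^k\times S^k$. Riedler \cite{Ri} extended both constructions to $S^1\times M$, where $M$ is any isoparametric hypersurface of a sphere with equal multiplicities. In $\R^3$ there are closed examples of high genus \cite{KM} and a torus without rotational symmetry \cite{Pa}. In the other direction, genus zero in $\R^3$ forces roundness \cite{Br}, and small entropy restricts the topology \cite{BW,HW}.

We show that, up to suspension and retracts, nothing is excluded. Call $Y$ a \emph{homotopy retract} of $\Sigma$ if there are maps $Y\to\Sigma\to Y$ whose composition is homotopic to the identity.

\begin{main}\label{thm:A}
Let $X$ be a finite simplicial complex and $\eta>0$. There is an integer $j$ such that for every sufficiently large $n$ there is a closed embedded self-shrinker $\Sigma\subset\R^{n+1}$ with $\lambda(\Sigma)<2+\eta$ which has the $j$-fold suspension $S^j\wedge X$ as a homotopy retract.
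\end{main}

So the reduced homology of $X$, shifted by $j$, splits off from that of $\Sigma$, in every homology theory. The cohomology splits in the same way, compatibly with all stable operations. Moore spaces show that arbitrary torsion occurs. Since the entropy bound does not depend on $X$, no such summand can be excluded in all dimensions by an entropy bound above $2$.

The self-shrinkers have explicit diffeomorphism types. Call a subspace $E\subset\R^m$ \emph{admissible} if $0<\dim E<m/2$, if $E\perp(1,\dots,1)$, and if there is a transitive group $\Gamma$ of permutations of the coordinates such that $\Gamma E=E$ and every symmetric matrix commuting with $\Gamma$ acts on $E$ as a scalar. Consider the quartic hypersurface
\begin{equation}\label{eq:S0}
S_0=\Big\{(x,t,w)\in(\R^N)^m\times\R^2\times\R^p\ \Big|\ \dist\big((\tfrac14|x_i|^2-1)_{i=1}^m,\,E\big)^2+|t|^2+|w|^2=\rho\Big\}.
\end{equation}
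It bounds a neighbourhood of an intersection of quadrics.

\begin{main}\label{thm:B}
Let $E$ be admissible, let $\rho>0$ be a sufficiently small rational number and let $\eta>0$. Let $N$ be sufficiently large and such that $p=\rho N/2$ is an integer. Then for every sufficiently large $n$ there is a closed embedded self-shrinker $\Sigma\subset\R^{n+1}$ with $\lambda(\Sigma)<2+\eta$ that is diffeomorphic to the product of $S_0$, a sphere, and a focal submanifold of an isoparametric foliation of Clifford type.
\end{main}

As in \cite{Ri}, the proof starts with a reduction along an isoparametric foliation. Here the reduced problem is a partial differential equation, which becomes a linear transport equation as $N\to\infty$. Every quadratic form solves the limit equation. The first correction singles out squared distances to subspaces, and among these we need one with a large kernel $E$, since $E$ carries the topology. At such a form the first correction is degenerate. This reflects the second order obstruction that makes shrinking cylinders rigid \cite{CIM}. The key computation shows that the next correction has the opposite sign, so that the two balance when the solution is displaced by an amount of order $N^{-1/2}$.

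The closest earlier work is that of Zhang \cite{Z1,Z2}. He transfers nondegenerate solutions in Gaussian spaces to minimal submanifolds of high dimensional spheres, and obtains for instance products of spheres and isoparametric hypersurfaces. Proposition \ref{prop:transfer} is a version of his idea for self-shrinkers, using the Clifford maps of \cite{FKM,Ra}. Other minimal hypersurfaces of spheres built on isoparametric foliations appear in \cite{LW,FT}. That intersections of quadrics can have arbitrary torsion was shown by Bosio and Meersseman \cite{BM}. Combining an expansion of high order with a linear estimate that loses a power of the parameter is a device from singular perturbation theory, see \cite{MM,MMP}.

Theorem \ref{thm:A} is a stable statement. The numbers $j$ and $n$ are very large, and we prove nothing about fundamental groups, homology of low degree or a fixed dimension. We do not know whether every finitely presented group is the fundamental group of a closed embedded self-shrinker.

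Section \ref{sec:red} contains the reduction and the resulting equation. In section \ref{sec:ex} we solve this equation and prove both theorems, assuming a proposition that collects the estimates. That proposition is proved in section \ref{sec:proof}.

\section{Reduction and profile equation}\label{sec:red}

In subsection \ref{sub:weight} we introduce a Gaussian space with two different variances. Subsection \ref{sub:reduc} shows that nondegenerate minimal hypersurfaces of this space lift to self-shrinkers. Subsections \ref{sub:eq} and \ref{sub:symm} set up the equation for such hypersurfaces.

\subsection{Weighted minimal hypersurfaces}\label{sub:weight}

Let $V$ be a positive definite quadratic form on a Euclidean space, let $\eps>0$, and let $\varphi$ be the probability density proportional to $e^{-V/\eps}$. For functions $F$ and closed hypersurfaces $S$ put
\[
\cA F=\eps\Delta F-\langle\nabla V,\nabla F\rangle,\qquad
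\cH=\eps H-\langle\nabla V,\nu\rangle,\qquad
\Ar(S)=\sqrt{4\pi\eps}\int_S\varphi .
\]
If $V=|\bx|^2/4$, then $\cH=0$ says that $\eps^{-1/2}S$ is a self-shrinker, and $\Ar(S)$ is its entropy. On a regular level set $S=\{F=0\}$ with $\nu=\nabla F/|\nabla F|$ one has
\begin{equation}\label{eq:level}
|\nabla F|\,\cH=\cA F-\eps\,\frac{\langle\nabla F,\nabla|\nabla F|^2\rangle}{2|\nabla F|^2}.
\end{equation}
Under a normal variation with speed $v$ the derivative of $\cH$ is $-Jv$, where
\[
Jv=\eps\Delta_Sv-\langle\nabla V,\nabla^Sv\rangle+\big(\eps|A|^2+\nabla^2V(\nu,\nu)\big)v .
\]
The operator $J$ is symmetric in $L^2(S,\varphi)$, whether or not $\cH$ vanishes.

Our model space is
\[
\EE=(\R^N)^m\times\R^2\times\R^p\ni(x,t,w),\qquad V=\tfrac14|x|^2+\tfrac12|t|^2+\tfrac12|w|^2,
\]
with $p\ge3$. Given a group $\Gamma$ of permutations of $\{1,\dots,m\}$, the group $G=(O(N)^m\rtimes\Gamma)\times O(p)$ acts on $x$ and $w$ and fixes $t$.

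\begin{defn}
A \emph{seed} is a closed embedded $G$-invariant hypersurface $S\subset\EE$ with $\cH=0$ such that $J$ is injective on $G$-invariant functions.
\end{defn}

\subsection{Reduction for self-shrinkers}\label{sub:reduc}

If $2^p$ divides $l$, tensor products of real Pauli matrices give symmetric matrices $P_0,\dots,P_p$ on $\R^l$ with $P_aP_b+P_bP_a=2\delta_{ab}I$. They are trace free. For $l>2p$ the level sets of $\sum_{a=1}^p\langle P_a\bv,\bv\rangle^2$ form an isoparametric foliation of $S^{l-1}$ with four principal curvatures \cite{FKM}. One of its focal submanifolds is
\[
M_+=\{\bv\in S^{l-1}\mid\langle P_a\bv,\bv\rangle=0\text{ for }1\le a\le p\}.
\]
It is not empty, as it contains the unit eigenvectors of $P_0$.

\begin{proposition}\label{prop:transfer}
Let $S$ be a seed and $\eta>0$. For every sufficiently large $n$ there is a closed embedded self-shrinker $\Sigma\subset\R^{n+1}$ with $\lambda(\Sigma)<\Ar(S)+\eta$ that is diffeomorphic to $S\times M_+\times S^{l'-1}$, where $n+1=Nm+l+l'$.
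\end{proposition}

\begin{proof}
Choose $l$ divisible by $2^p$ so that both $l$ and $l'$ tend to infinity with $n$. Put $c=(8\eps l)^{-1/2}$ and $c'=(8\eps l')^{-1/2}$. Define $\pi:(\R^N)^m\times\R^l\times\R^{l'}\to\EE$, $(x,\bv,\bv')\mapsto(x,t,w)$, by
\[
t_1=c\,(|\bv|^2-2\eps l),\qquad t_2=c'(|\bv'|^2-2\eps l'),\qquad w_a=c\,\langle P_a\bv,\bv\rangle .
\]
Let $\cA_0$ and $\varphi_0$ belong to the potential $|\bx|^2/4$ on $\R^{n+1}$. Then $\cA_0x=-x/2$, $\cA_0t=-t$ and $\cA_0w=-w$. In other words $\cA_0\pi^a=-(\partial_aV)\circ\pi$ for each component of $\pi$. Moreover
\begin{gather*}
|\nabla t_1|^2=1+4ct_1,\qquad|\nabla t_2|^2=1+4c't_2,\\
\langle\nabla w_a,\nabla w_b\rangle=(1+4ct_1)\delta_{ab},\qquad\langle\nabla t_1,\nabla w_a\rangle=4cw_a .
\end{gather*}
So $\langle\nabla\pi^a,\nabla\pi^b\rangle=\mathsf g^{ab}\circ\pi$ for a $G$-invariant tensor $\mathsf g$ on $\EE$. It depends smoothly on $(c,c')$ and is Euclidean for $c=c'=0$.

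Fix a large ball $B\supset S$ about the origin. For large $n$ the tensor $\mathsf g$ is positive definite on $\bar B$, so the proper map $\pi$ is a submersion over $B$. Its fibre over $0$ is a copy of $M_+\times S^{l'-1}$. By Ehresmann's theorem $\pi$ is a trivial bundle over $B$.

For a function $F$ on $\EE$ the chain rule gives
\[
\cA_0(F\circ\pi)=\big(\eps\,\mathsf g^{ab}\partial_a\partial_bF-\langle\nabla V,\nabla F\rangle\big)\circ\pi=(\eps\Delta_{\mathsf g}F+ZF)\circ\pi,
\]
where $Z$ is an invariant vector field depending smoothly on $(c,c')$. By \eqref{eq:level}, the weighted mean curvature of $\pi^{-1}(S')$ for a hypersurface $S'\subset B$ is the pull-back of $\eps H_{\mathsf g}+\mathsf g(Z,\nu_{\mathsf g})$. For $c=c'=0$ this is $\cH$. Since $J$ is symmetric, elliptic and injective on invariant functions, it is an isomorphism between the invariant H\"older spaces. The implicit function theorem therefore gives smooth hypersurfaces $S'$, converging to $S$ in $C^2$ as $n\to\infty$, for which $\Sigma=\eps^{-1/2}\pi^{-1}(S')$ is a self-shrinker.

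It remains to bound the entropy. The measure $\pi_*\varphi_0$ has a smooth positive density $\varphi'$ on $B$, and the coarea formula gives
\[
\lambda(\Sigma)=\sqrt{4\pi\eps}\int_{S'}\varphi'\sqrt{\mathsf g^{ab}\nu_a\nu_b}.
\]
Integrating $(f\circ\pi)\,\cA_0\pi^a$ by parts for $f\in C_c^\infty(B)$ shows that $\eps\,\partial_b(\mathsf g^{ab}\varphi')=-\varphi'\partial_aV$. Hence $\nabla\log(\varphi'/\varphi)\to0$ uniformly on $B$. As $\int_B\varphi'\le1$, we get $\varphi'\le(1+o(1))\,\varphi/\int_B\varphi$. The bound follows if $B$ is large enough.
\end{proof}

\begin{remark}
Since $S'$ is $G$-invariant, $\Sigma$ is a union of products of round spheres with homothetic copies of the leaves of the isoparametric foliation.
\end{remark}

\subsection{The profile equation}\label{sub:eq}

From now on
\[
\eps=2/N,\qquad h=\sqrt\eps,\qquad\rho=\eps p .
\]
On $\EE$ define $y=|w|^2$ and a map $\xi$ to $\R^{m+2}$ by
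\[
\xi_i=\tfrac14|x_i|^2-1\quad(i\le m),\qquad(\xi_{m+1},\xi_{m+2})=t .
\]
Put $a_i=1+\xi_i$ for $i\le m$ and $a_{m+1}=a_{m+2}=1$. A primed sum runs over indices $\le m$ only. We have
\[
\langle\nabla\xi_i,\nabla\xi_j\rangle=a_i\delta_{ij},\qquad\cA\xi_i=-\xi_i,\qquad|\nabla y|^2=4y,\qquad\cA y=2(\rho-y).
\]
We look for seeds near hypersurfaces of the form $S_u=\{F=0\}$ with $F=y+u(\xi)-\rho$. Subscripts on $u$ denote derivatives. On $S_u$ the function $|\nabla F|^2$ equals
\[
\gamma(u)=4(\rho-u)+\sum a_iu_i^2 .
\]
Furthermore $\cA F=2u-\xi\cdot\nabla u+\eps\sum a_iu_{ii}$ on $S_u$, and
\[
\tfrac12\langle\nabla F,\nabla|\nabla F|^2\rangle=8y+\sum a_ia_ju_iu_ju_{ij}+\tfrac12{\sum}'a_iu_i^3 .
\]
Since $8y=2\gamma(u)-2\sum a_iu_i^2$, formula \eqref{eq:level} becomes $\cH=\cE(u)/\sqrt{\gamma(u)}$, where
\begin{equation}\tag{$*$}
\cE(u)=2u-\xi\cdot\nabla u+\eps\,\cR(u),\qquad\cR(u)=\sum a_iu_{ii}-2-\frac{\cN(u)}{\gamma(u)},
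\end{equation}
\[
\cN(u)=\sum a_ia_ju_iu_ju_{ij}-2\sum a_iu_i^2+\tfrac12{\sum}'a_iu_i^3 .
\]
For fixed $\rho$, the number $N$ enters $(*)$ only through $\eps$.

\subsection{Symmetry and the limiting quartic}\label{sub:symm}

Let $E\subset\R^m\subset\R^{m+2}$ be admissible with group $\Gamma$. Let $\Pi'$ be the orthogonal projection of $\R^{m+2}$ onto $E$, and put
\[
\Pi=I-\Pi',\qquad u_0(\xi)=|\Pi\xi|^2 .
\]
Then $S_{u_0}$ is the quartic $S_0$ of \eqref{eq:S0}. Let $\cK$ be the space of $\Gamma$-invariant quadratic forms on $\R^{m+2}$, which we identify with symmetric matrices.

\begin{lemma}\label{lem:sym}
Every element of $\cK$ is the sum of a multiple of $\Pi'$ and a matrix vanishing on $E$. There is a number $\mu>0$ such that $\sum'\Pi_{ij}^2\xi_i\xi_j=\mu|\xi|^2$ for all $\xi\in E$.
\end{lemma}

\begin{proof}
By transitivity the last two rows of an invariant matrix are constant in their first $m$ entries, so they annihilate $E$. The first claim now follows from admissibility.

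The form $\sum'\Pi_{ij}^2\xi_i\xi_j$ is invariant, so it equals some $\mu|\xi|^2$ on $E$. By transitivity $\Pi'_{ii}=\theta:=\dim E/m<\frac12$ for $i\le m$. Hence $\Pi_{ij}^2=(1-2\theta)\delta_{ij}+(\Pi'_{ij})^2$ for $i,j\le m$. The matrix with entries $(\Pi'_{ij})^2$ is positive semidefinite by Schur's product theorem, so $\mu\ge1-2\theta>0$.
\end{proof}

The range of $\xi$ is $\cO=\{\xi_i\ge-1\text{ for }i\le m\}$. Its faces are
\[
\cO_\sigma=\{\xi\in\cO\mid\xi_i=-1\text{ for }i\in\sigma\},\qquad\sigma\subset\{1,\dots,m\}.
\]
On the affine span of a face the convex quadratic function $u_0$ has just one critical value, its minimum. Fix a rational $\rho>0$ which is smaller than all the non-zero numbers among these minima.

\begin{lemma}\label{lem:D}
The set $D_0=\{\xi\in\cO\mid u_0\le\rho\}$ is compact and convex, and $\gamma(u_0)>0$ on $D_0$. A face that meets $D_0$ also meets $E$.
\end{lemma}

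\begin{proof}
On $D_0$ the vector $\Pi\xi$ is bounded. Hence so are $t$ and $\sum'\xi_i=\sum'(\Pi\xi)_i$, and compactness follows from $\xi_i\ge-1$. If $\gamma(u_0)$ vanished at a point of $D_0$, then $u_0=\rho$ there, and the point would be critical for $u_0$ on the face containing it in its relative interior. This contradicts the choice of $\rho$. Finally, a minimum point of $u_0$ on $\cO_\sigma\cap D_0$ is critical on some face. Its value is at most $\rho$, hence zero.
\end{proof}

Let $D\subset\R^{m+2}$ be a tubular neighbourhood of $D_0$, so thin that $\gamma(u_0)>0$ on $\bar D$. It is convex and invariant, and $u_0>\rho$ on $\cO\cap\partial D$. For $u\in C^\infty(\bar D)$ we understand $S_u$ to be a subset of $\{\xi\in D\}$. If $u$ is $C^1$-close to $u_0$, then $S_u$ is a closed embedded hypersurface. Linear interpolation between $u$ and $u_0$ shows that it is diffeomorphic to $S_0$.

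\section{Existence of closed solutions}\label{sec:ex}

The data $E$ and $\rho$ are now fixed, and $N\to\infty$ through values for which $p=\rho N/2$ is an integer. Constants $C$, and those implied by $O(\cdot)$, do not depend on $N$.

We first solve $(*)$ to high order. Write $[g]_k$ for the Taylor term of degree $k$ of $g$ at $\xi=0$. If $g\in C^\infty(\bar D)$ and $[g]_2=0$, then
\[
Tg(\xi)=\tfrac12[g]_0+[g]_1(\xi)-\int_0^1s^{-3}\big(g-[g]_0-[g]_1\big)(s\xi)\,ds
\]
is smooth and satisfies $(2-\xi\cdot\nabla)Tg=g$. In particular $[Tg]_k=[g]_k/(2-k)$ for $k\ne2$. The operator $T$ preserves invariance and smooth dependence on parameters.

For $Q\in\cK$ near $u_0$ put $U_0=Q$. Inductively, let $R_j$ be the coefficient of $\eps^j$ in the Taylor expansion of $\cR(U_0+\dots+\eps^jU_j)$, and set
\[
\Phi_j(Q)=[R_j]_2\in\cK,\qquad U_{j+1}=-T(R_j-\Phi_j).
\]
With $U=\sum_{j=0}^{21}\eps^jU_j$ and $\Phi=\sum_{j=0}^{20}\eps^j\Phi_j$, Taylor's theorem gives
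\begin{equation}\label{eq:formal}
\cE(U)=\eps\,\Phi(Q,\eps)+\eps^{22}\,e(Q,\eps,\xi),
\end{equation}
where $e$ is smooth in all variables, up to $\eps=0$.

\begin{lemma}\label{lem:coeff}
One has $\Phi_0(Q)=\frac2\rho(Q^2-Q^3)$ as matrices, and $\Phi_1(u_0)(\xi)=-\frac{6\mu}\rho|\xi|^2$ for $\xi\in E$.
\end{lemma}

\begin{proof}
For $u=\langle Q\xi,\xi\rangle$ the function $\sum a_iu_{ii}-2$ is affine, $\gamma(u)=4\rho+O(|\xi|^2)$, and $\cN(u)=8\langle(Q^3-Q^2)\xi,\xi\rangle+O(|\xi|^3)$. This gives $\Phi_0$.

Now let $Q=\Pi$ and write $\zeta=\Pi\xi$. Using $\Pi\zeta=\zeta$ we find
\[
\cN(u_0)=8{\sum}'\xi_i\zeta_i^2+8{\sum}'\Pi_{ij}\xi_i\xi_j\zeta_i\zeta_j+4{\sum}'a_i\zeta_i^3,\qquad
\gamma(u_0)=4\rho+4{\sum}'\xi_i\zeta_i^2 .
\]
Since $[U_1]_3=[R_0]_3$ and $[U_1]_4=\frac12[R_0]_4$, it follows that
\[
[U_1]_3=-\frac1\rho\Big(2{\sum}'\xi_j\zeta_j^2+{\sum}'\zeta_j^3\Big),\qquad
[U_1]_4=-\frac1\rho\Big({\sum}'\Pi_{jk}\xi_j\xi_k\zeta_j\zeta_k+\tfrac12{\sum}'\xi_j\zeta_j^3\Big).
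\]
We have $R_1=\cR'(u_0)U_1$. Every term of $\cN$ contains at least two first derivatives of $u$, and $\nabla u_0=0$ on $E$. So $\cN/\gamma$ does not contribute to $R_1$ on $E$, and there $R_1=\sum a_i\partial_i^2U_1$. Its quadratic part is
\[
{\sum}'\xi_i\,\partial_i^2[U_1]_3+\Delta[U_1]_4 .
\]
As $\zeta=0$ on $E$, only terms in which both derivatives fall on factors $\zeta$ survive, and the terms cubic in $\zeta$ drop out. With $\partial_i\zeta_j=\Pi_{ij}$ and $\Pi^2=\Pi$, the two summands are
\[
-\frac4\rho{\sum}'\Pi_{ij}^2\xi_i\xi_j\qquad\text{and}\qquad-\frac2\rho{\sum}'\Pi_{ij}^2\xi_i\xi_j .
\]
Now apply Lemma \ref{lem:sym}.
\end{proof}

\begin{proposition}\label{prop:approx}
There is a $\Gamma$-invariant function $u$, smooth in $(h,\xi)\in[0,h_0]\times\bar D$ and equal to $u_0$ at $h=0$, with the following properties.
\begin{enumerate}
\item[(i)] $\cE(u)=O(\eps^{22})$ in every $C^k(\bar D)$, and $u=O(h^2+|\xi|^2)$.
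\item[(ii)] For each $\Theta\in\cK$ there are smooth invariant functions $\psi_\Theta$, depending on $h$, with
\[
\|\psi_\Theta\|_{C^2(\bar D)}=O(h^{-3}),\qquad\cE'(u)\psi_\Theta=\Theta+O(h^{41})\quad\text{on }\bar D .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $Q=\Pi+h(\beta\Pi'+B)$, where $\beta\in\R$ and $B\in\cK$ vanishes on $E$. Decompose $\Phi=\Phi^E\Pi'+\Phi^\perp$ in the same way. By Lemma \ref{lem:coeff},
\[
\Phi_0(Q)=\tfrac2\rho\big((h^2\beta^2-h^3\beta^3)\Pi'-hB(\Pi+hB)^2\big).
\]
Hence the map $(\beta,B,h)\mapsto(h^{-2}\Phi^E,\,h^{-1}\Phi^\perp)$, with $\eps=h^2$, is smooth up to $h=0$. At $h=0$ it equals
\[
\tfrac2\rho\,(\beta^2-3\mu,\,-B).
\]
Since $\mu>0$, this has a nondegenerate zero at $(\sqrt{3\mu},0)$. The implicit function theorem gives a smooth curve $Q(h)$ with $Q(0)=\Pi$ and $\Phi(Q(h),h^2)=0$. Undoing the scaling shows that $(D_Q\Phi)^{-1}=O(h^{-1})$ along this curve.

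Put $u=U(Q(h),h^2)$. Then (i) follows from \eqref{eq:formal} and $u=Q(h)+O(h^2)$. For (ii), differentiate \eqref{eq:formal} with respect to $Q$ in the direction $\Theta'=(\eps D_Q\Phi)^{-1}\Theta=O(h^{-3})$, and take $\psi_\Theta=D_QU[\Theta']$.
\end{proof}

Let $S=S_u$. Its dimension is $Nm+p+1=O(N)$, so we have to keep track of how estimates depend on the dimension. All derivatives are measured in the operator norm.

On a neighbourhood of $S$ of fixed width, the derivatives of $F=y+u(\xi)-\rho$ up to order five are bounded by $C$. Also $|\nabla F|\ge1/C$ on $S$. By the implicit function theorem, whose constants do not involve the dimension, there is an $r_0>0$ independent of $N$ with the following property. Within distance $4r_0$ of each of its points, $S$ is a single graph over its tangent plane, of a function $f$ with $\|f\|_{C^5}\le C$. Put $\alpha=\frac12$, and let $\|v\|_{k,\alpha}$ be the supremum, over all these charts, of the $C^{k,\alpha}$ norm of $v$ on the ball of radius $r_0$.

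For small $v$ let $S^v$ be the normal graph of $v$ over $S$. It is embedded if $\sup|v|\le1/C$. We regard $\cH(S^v)$ as a function on $S$.

\begin{proposition}\label{prop:est}
For large $N$ we have:
\begin{enumerate}
\item[(i)] $\Ar(S)\to2$ as $N\to\infty$.
\item[(ii)] $\sup|v|\le CN^5\sup|Jv|$ for all $G$-invariant $v\in C^2(S)$.
\item[(iii)] $\|v\|_{2,\alpha}\le CN\|Jv\|_{0,\alpha}+CN^5\sup|v|$ for all $v\in C^{2,\alpha}(S)$.
\item[(iv)] On the ball $\|v\|_{2,\alpha}\le1/C$, the map $v\mapsto\cH(S^v)$ from $C^{2,\alpha}$ to $C^{0,\alpha}$ is smooth, and its second derivative is bounded by $C$.
\end{enumerate}
\end{proposition}

We postpone the proof to section \ref{sec:proof}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
By (ii) and (iii), $J$ is an isomorphism between the invariant H\"older spaces, with $\|J^{-1}\|\le CN^{10}$. Write
\[
\cH(S^v)=\cH(S)-Jv+\mathcal Q(v).
\]
By Proposition \ref{prop:approx} we have $\|\cH(S)\|_{0,\alpha}\le CN^{-22}$. On the ball $\|v\|_{2,\alpha}\le N^{-11}$, part (iv) gives $\|\mathcal Q(v)\|_{0,\alpha}\le CN^{-22}$ and $\|\mathcal Q'(v)\|\le CN^{-11}$. For large $N$ the map $v\mapsto J^{-1}(\cH(S)+\mathcal Q(v))$ is therefore a contraction of the set of invariant functions in this ball. Its fixed point $v$ is smooth by elliptic regularity, and $\cH(S^v)=0$.

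The derivative $-J+\mathcal Q'(v)$ is invertible on invariant functions. Because $\cH(S^v)=0$, tangential variations of $S^v$ do not change $\cH$. So this derivative is minus the Jacobi operator of $S^v$, composed with multiplication by the scalar product of the normals of $S$ and $S^v$, which is positive. Hence $S^v$ is a seed, diffeomorphic to $S_0$.

Passing from $S$ to $S^v$ changes both the area element and the weight by a factor $1+O(N\cdot N^{-11})$. Thus $\Ar(S^v)\to2$ by (i). Fix $N$ with $\Ar(S^v)<2+\eta/2$ and apply Proposition \ref{prop:transfer} with $\eta/2$.
\end{proof}

\subsection{The topology of the quartics}

Let $L$ be a simplicial complex with vertices $1,\dots,r$, and let $D^N\subset\R^N$ be the closed unit ball. The \emph{polyhedral product} and the \emph{arrangement complement} of $L$ are
\begin{align*}
\cZ_L&=\{z\in(D^N)^r\mid\{s:|z_s|<1\}\in L\},\\
\mathcal U_L&=\{z\in(\R^N)^r\mid\{s:z_s=0\}\in L\}.
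\end{align*}

\begin{theorem}[Bahri--Bendersky--Cohen--Gitler, see {\cite[Section 2]{BBCG}}]
Let $N\ge2$. The inclusion $\cZ_L\subset\mathcal U_L$ is a homotopy equivalence, and
\[
S^1\wedge\cZ_L\simeq\bigvee_{\sigma\notin L}S^{2+(N-1)|\sigma|}\wedge L_\sigma ,
\]
where $L_\sigma$ is the full subcomplex on $\sigma\subset\{1,\dots,r\}$.
\end{theorem}

We attach an admissible subspace to $L$. Let $\tau_1,\dots,\tau_k$ be all the faces of $L$, including the empty one. Put $q=2r+3$ and $m=q^k$, and index the coordinates of $\R^m$ by $i=(i_1,\dots,i_k)\in(\Z/q)^k$. Let $E$ be spanned by the $2k$ vectors
\[
i\mapsto\cos(2\pi i_b/q),\qquad i\mapsto\sin(2\pi i_b/q),\qquad b=1,\dots,k .
\]
Let $\Gamma$ be generated by the translations of $(\Z/q)^k$ and by the sign changes and permutations of $i_1,\dots,i_k$. A matrix commuting with the translations is diagonal in the basis of characters. The $2k$ non-trivial characters that span $E\otimes\mathbb C$ are permuted transitively by the remaining generators. Since also $4k<q^k$, the subspace $E$ is admissible.

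Define $\iota:\{1,\dots,r\}\to(\Z/q)^k$ by
\[
\iota(s)_b=\begin{cases}0&s\in\tau_b,\\2s&s\notin\tau_b.\end{cases}
\]
This map is injective, because the empty face is in our list.

\begin{lemma}\label{lem:nerve}
A set $\sigma\subset\{1,\dots,r\}$ is a face of $L$ if and only if $\cO_{\iota(\sigma)}$ meets $E$.
\end{lemma}

\begin{proof}
If $\sigma=\tau_b$, then $\xi_i=-\cos(2\pi i_b/q)$ defines a point of $\cO_{\iota(\sigma)}\cap E$.

Conversely, let $\xi\in\cO_{\iota(\sigma)}\cap E$, where we may assume $|\sigma|\ge2$. Then $\xi_i=\sum_b\ell_b(i_b)$, where each $\ell_b$ is a linear function restricted to the vertices of a regular $q$-gon. Some $\ell_b$ is not zero. Each $i\in\iota(\sigma)$ minimizes $\xi_i$, so $i_b$ minimizes this $\ell_b$. The minimum is attained at one vertex or at two adjacent vertices. No two of the residues $0,2,\dots,2r$ are equal or adjacent. Hence $\iota(s)_b$ is the same for all $s\in\sigma$, which forces $\sigma\subset\tau_b$.
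\end{proof}

\begin{proposition}\label{prop:retract}
For this subspace $E$, the space $\cZ_L$ is a homotopy retract of $S_0$.
\end{proposition}

\begin{proof}
Let $W=\{(x,t)\mid\xi\in D_0\}$. The projection $S_0\to W$ has the continuous section $w=\sqrt{\rho-u_0}\,e_1$, so it suffices to treat $W$. By Lemmas \ref{lem:D} and \ref{lem:nerve}, the formula $(x,t)\mapsto(x_{\iota(s)})_s$ defines a map $W\to\mathcal U_L$.

For the other direction choose points $\xi^\sigma\in\cO_{\iota(\sigma)}\cap E$ for $\sigma\in L$. For $z\in\cZ_L$ put
\[
\xi(z)=\sum_{\sigma\in L}\ \prod_{s\in\sigma}(1-|z_s|)\prod_{s\notin\sigma}|z_s|\ \xi^\sigma .
\]
The corresponding coefficients for $\sigma\notin L$ vanish on $\cZ_L$. So this is a convex combination, and $\xi(z)\in\cO\cap E$. If $z_s=0$, only faces containing $s$ contribute, and hence $\xi(z)_{\iota(s)}=-1$. We obtain a continuous map $\cZ_L\to W$ by setting $t=0$ and
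\[
x_{\iota(s)}=2\sqrt{1+\xi(z)_{\iota(s)}}\ \frac{z_s}{|z_s|},\qquad
x_i=2\sqrt{1+\xi(z)_i}\ e_1\quad\text{for all other }i ,
\]
with $x_{\iota(s)}=0$ where $z_s=0$.

The composition $\cZ_L\to\mathcal U_L$ replaces each $z_s$ by a non-negative multiple of itself. The straight line homotopy to the inclusion therefore stays in $\mathcal U_L$. As the inclusion is a homotopy equivalence, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We may assume that $X$ is not a simplex, since otherwise the round sphere will do. Let $X$ have the vertices $1,\dots,r-1$. Let $L$ consist of all subsets of $\{1,\dots,r-1\}$ together with the sets $\sigma\cup\{r\}$ for $\sigma\in X$. Then
\[
\cZ_L=\big((D^N)^{r-1}\times S^{N-1}\big)\cup\big(\cZ_X\times D^N\big),
\]
and the two pieces meet in $\cZ_X\times S^{N-1}$. So $\cZ_L$ is homotopy equivalent to the join $\cZ_X*S^{N-1}\simeq S^N\wedge\cZ_X$. By the splitting theorem it has $S^j\wedge X$ as a wedge summand, with $j=(N-1)r+2$.

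By Proposition \ref{prop:retract}, $\cZ_L$ is a homotopy retract of $S_0$. By Theorem \ref{thm:B} we can fix $N$ so that, for all large $n$, $S_0$ is a factor of a closed embedded self-shrinker in $\R^{n+1}$ with entropy less than $2+\eta$.
\end{proof}

\section{Proof of Proposition \ref{prop:est}}\label{sec:proof}

We treat the four statements in turn. Parts (i) and (ii) rest on the fact that the weighted area of $S$ concentrates where $\xi=O(h)$, so we use the variable $z=\xi/h$. Parts (iii) and (iv) are standard estimates in which we follow the dependence on the dimension. We abbreviate $\gamma=\gamma(u)$, which lies between $1/C$ and $C$.

\subsection{Proof of Proposition \ref{prop:est} (i)}

Under the probability density $\varphi$ on $\EE$, the variables $\xi_1,\dots,\xi_{m+2},y$ are independent. For $i\le m$ the law of $1+\xi_i$ is that of $\chi_N^2/N$. The last two $\xi_i$ are centred Gaussians of variance $\eps$, and $y$ has the law of $\eps\chi_p^2$. Hence $z$ converges in law to a standard Gaussian vector, and its moments of each order stay bounded.

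Let $f_y$ be the density of $y$, which has mean $\rho$ and variance $2\eps\rho$. By Stirling's formula $\sqrt{4\pi\eps\rho}\,f_y$ is bounded, and it tends to $1$ uniformly on intervals $|y-\rho|\le C\eps$.

By the coarea formula, the image under $\xi$ of the measure $\sqrt{4\pi\eps}\,\varphi\,dS$ has the density
\[
\sqrt{4\pi\eps\gamma}\ f_y(\rho-u)\,\mathbf 1_D
\]
with respect to the law of $\xi$. This density is bounded. For bounded $z$ we have $u=O(\eps)$ and $\gamma\to4\rho$, so it tends to $2$ locally uniformly in $z$. This proves (i).\qed

The same argument gives the following. Let $\mathsf m$ be the probability measure on $S$ proportional to $\gamma^{-1}\varphi\,dS$.

\begin{lemma}\label{lem:law}
Under $\mathsf m$, the variable $z$ converges in law to a standard Gaussian vector, and its moments of each order stay bounded.
\end{lemma}

\subsection{Proof of Proposition \ref{prop:est} (ii)}

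Put $\widetilde Jg=\sqrt\gamma\,J(g/\sqrt\gamma)$. This operator is symmetric in $L^2(\mathsf m)$.

\begin{lemma}\label{lem:J}
On functions of $\xi$ one has $\widetilde J=\cE'(u)+\mathcal T$, where $\mathcal T$ is a first order operator whose coefficients are $O(\eps^{22})$ in every $C^k(\bar D)$. Consequently
\begin{equation}\label{eq:Jt}
\widetilde J=2-\xi\cdot\nabla+h^2\mathcal B,
\end{equation}
where $\mathcal B$ is of second order with coefficients bounded in every $C^k(\bar D)$. The principal part of $\mathcal B$ tends to the Laplacian as $(h,\xi)\to0$.
\end{lemma}

\begin{proof}
At $\tau=0$ the hypersurfaces $S_{u+\tau g}$ move with normal speed $-g/\sqrt\gamma$. Along the normal trajectories $\dot\xi_i=-a_iu_ig/\gamma$. Differentiating $\cH=\cE(u+\tau g)/\sqrt{\gamma(u+\tau g)}$ along them gives
\[
J\Big(\frac g{\sqrt\gamma}\Big)=\frac{\cE'(u)g}{\sqrt\gamma}-\frac{\cE(u)\,\gamma'(u)g}{2\gamma^{3/2}}+\dot\xi\cdot\nabla\frac{\cE(u)}{\sqrt\gamma}.
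\]
The first claim follows from Proposition \ref{prop:approx} (i). The rest follows from $(*)$, since the principal part of $\cR'(u)$ is $\sum a_i\partial_i^2-\gamma^{-1}\sum a_ia_ju_iu_j\partial_i\partial_j$.
\end{proof}

Let $\omega=(1+|z|^2)^2$. Then $(2-z\cdot\nabla_z)\omega=-2\omega+4\sqrt\omega$. Since $h|z|\le C$ on $S$, formula \eqref{eq:Jt} gives $\widetilde J\omega\le-2\omega+C\sqrt\omega$. So there is an $R$ independent of $N$ such that
\begin{equation}\label{eq:barrier}
\widetilde J\omega\le-\omega\qquad\text{on }S\cap\{|z|\ge R\}.
\end{equation}
Put $\|g\|_*=\sup_S|g|/\omega$. We claim that for large $N$ and all invariant $g\in C^2(S)$
\begin{equation}\label{eq:weighted}
\|g\|_*\le h^{-6}\|\widetilde Jg\|_* .
\end{equation}
This implies (ii), because $1\le\omega\le Ch^{-4}$ and $h^{-10}\le N^5$.

Suppose that \eqref{eq:weighted} fails along a sequence $N\to\infty$. Then there are invariant functions $g$ with $\|g\|_*=\max(g/\omega)=1$ and $\|\widetilde Jg\|_*\le h^6$. At a point where $g=\omega$, the function $\omega-g$ has a zero minimum, so $\widetilde J\omega\ge\widetilde Jg\ge-h^6\omega$ there. By \eqref{eq:barrier} such a point satisfies $|z|<R$.

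Near $\xi=0$ the map $\xi:S\to\R^{m+2}$ is a submersion whose fibres are the orbits of $O(N)^m\times O(p)$. So on any fixed ball in the variable $z$, the function $g$ is a $\Gamma$-invariant $C^2$ function of $z$ once $N$ is large. By \eqref{eq:Jt}, the coefficients of $\widetilde J$ converge there to those of $\Delta_z-z\cdot\nabla_z+2$. Interior $W^{2,s}$ estimates in the fixed dimension $m+2$, with $s$ large, give a subsequence converging locally uniformly to a $\Gamma$-invariant function $g_\infty$ with
\[
\Delta g_\infty-z\cdot\nabla g_\infty+2g_\infty=0,\qquad|g_\infty|\le\omega,\qquad g_\infty\not\equiv0 .
\]
A solution of polynomial growth is a Hermite polynomial of degree two. Thus $g_\infty=\Theta(z)-\tr\Theta$ for some $\Theta\in\cK\setminus\{0\}$.

By Proposition \ref{prop:approx} (ii) and Lemma \ref{lem:J} we have $\widetilde J\psi_\Theta=h^2\Theta(z)+O(h^{41})$. Since $\int\omega\,d\mathsf m\le C$, the symmetry of $\widetilde J$ yields
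\[
h^2\int g\,\Theta(z)\,d\mathsf m=\int\psi_\Theta\,\widetilde Jg\,d\mathsf m+O(h^{41})=O(h^{3}).
\]
Hence $\int g\,\Theta(z)\,d\mathsf m\to0$. On the other hand, by $|g|\le\omega$ and Lemma \ref{lem:law}, this integral converges to the Gaussian mean of $(\Theta-\tr\Theta)\Theta$. That mean is $2\tr\Theta^2>0$, a contradiction.\qed

\subsection{Proof of Proposition \ref{prop:est} (iii)}

The constant coefficient estimate does not depend on the dimension, compare \cite{CD}.

\begin{lemma}\label{lem:schauder}
There is an absolute constant $C$ such that $[\nabla^2v]_\alpha\le C[\Delta v]_\alpha$ for all $d\ge2$ and all $v\in C^{2,\alpha}_c(\R^d)$.
\end{lemma}

\begin{proof}
Let $e,e'$ be unit vectors and $v_s=e^{s\Delta}\Delta v$. Factor the heat semigroup into that of a plane containing $e,e'$ and that of its orthogonal complement. The second factor does not increase H\"older seminorms. The two-dimensional heat kernel bounds then give
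\[
|\partial_e^2v_s|\le Cs^{\alpha/2-1}[\Delta v]_\alpha,\qquad
|\partial_{e'}\partial_e^2v_s|\le Cs^{\alpha/2-3/2}[\Delta v]_\alpha .
\]
Now $\partial_e^2v=-\int_0^\infty\partial_e^2v_s\,ds$. To compare its values at two points of distance $\ell$, use the first bound for $s\le\ell^2$ and the second for $s\ge\ell^2$.
\end{proof}

In a chart in which $S$ is the graph of $f$, with $\nabla f(0)=0$, we have
\[
\eps^{-1}Jv=\Delta v-\frac{\nabla^2v(\nabla f,\nabla f)}{1+|\nabla f|^2}+\text{terms of order at most one}.
\]
The coefficients of the lower order terms are $O(N)$ in $C^1$, since each contains a single trace or a single factor $\eps^{-1}$.

Let $\delta<r_0/2$, and let $\chi$ be a radial cut-off function which equals $1$ on $B_\delta$ and is supported in $B_{2\delta}$. Then $\|\Delta\chi\|_{C^1}\le C_\delta N$, and $|\nabla f|\le C\delta$ on the support of $\chi$. Lemma \ref{lem:schauder} applied to $\chi v$ gives
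\[
[\nabla^2v]_{\alpha,B_\delta}\le C\delta^2\|v\|_{2,\alpha}+C_\delta N\big(\|Jv\|_{0,\alpha}+\|v\|_{2,0}\big).
\]
The transition maps between charts are bounded in $C^3$. So $\|v\|_{2,\alpha}$ is at most $C$ times the supremum of the left-hand side over all charts, plus $C_\delta\|v\|_{2,0}$. Choosing $\delta$ small and independent of $N$, we obtain
\[
\|v\|_{2,\alpha}\le CN\big(\|Jv\|_{0,\alpha}+\|v\|_{2,0}\big).
\]
Interpolation along line segments gives $\|v\|_{2,0}\le\tau\|v\|_{2,\alpha}+C\tau^{-4}\sup|v|$ for small $\tau$. Taking $\tau$ to be a small multiple of $1/N$ proves (iii).\qed

\subsection{Proof of Proposition \ref{prop:est} (iv)}

In a chart $\bx$ of $S$, the hypersurface $S^v$ is parametrized by $\by=\bx+v\nu$. The map $v\mapsto(\by,D\by,D^2\by)$ is affine and bounded by $C$ from $C^{2,\alpha}$ to $C^{0,\alpha}$. For $\|v\|_{2,\alpha}\le1/C$, the matrix $M=D\by^TD\by$ has a bounded inverse, and the vector $\nu-D\by\,M^{-1}D\by^T\nu$ has length at least $\frac12$. Normalizing this vector gives the unit normal $\nu_v$ of $S^v$. We have
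\[
\cH(S^v)=-\eps\tr\big(M^{-1}\langle D^2\by,\nu_v\rangle\big)-\langle\nabla V(\by),\nu_v\rangle .
\]
Products, the inversion of $M$ and the normalization are smooth operations on H\"older spaces. In operator norms their derivatives have bounds independent of the dimension. The one trace costs a factor $\dim S=O(N)$, which is cancelled by $\eps=2/N$. This proves (iv).\qed

\end{document}
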